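\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\newtheoremstyle{mythm}{3pt}{3pt}{}{16pt}{\bfseries}{:}{.5em}{}
\theoremstyle{mythm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\mathset}[1]{\left\{#1\right\}}
\newcommand{\ceilenv}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floorenv}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\parenv}[1]{\left( #1 \right)}

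\begin{document}

\title{Locally Repairable Codes: A Short Proof of the Improved Singleton-Type Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Cai, Fan, Miao, Schwartz, and Tang sharpened the Singleton-type bound
  for linear codes with all-symbol $(r,\delta)$-locality. We give a
  short, self-contained proof of their theorem. The repair sets are
  ordered greedily, and one double-counting inequality along this order
  replaces the structural case analysis of the original proof. The
  argument gives a slightly stronger statement, and determines the
  largest minimum distance for a wider range of parameters.
\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{hen} a node of a distributed storage system fails, its
contents have to be rebuilt from the surviving nodes, preferably from
only a few of them. \emph{Locally repairable codes} (LRCs) are designed
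for this task. In the model of Gopalan \emph{et al.}~\cite{GHSY}, a lost
symbol is computed from at most $r$ others. Prakash \emph{et
al.}~\cite{PKLK} allowed for several simultaneous failures by placing a
symbol in a \emph{repair set}, which has at most $r+\delta-1$
coordinates and tolerates $\delta-1$ erasures. A code in which every
symbol is protected in this way has \emph{$(r,\delta)_a$-locality}.

Locality costs minimum distance. By \cite{GHSY} for $\delta=2$, and by
\cite{PKLK} in general, an $[n,k,d]_q$ linear code with
$(r,\delta)_a$-locality obeys the Singleton-type bound
\begin{equation}\label{eq:classical}
  d\leq n-k+1-\parenv{\ceilenv{\frac{k}{r}}-1}(\delta-1).
\end{equation}
Tamo and Barg~\cite{TB} constructed codes of length divisible by
$r+\delta-1$ that meet \eqref{eq:classical} over fields of linear size.
For other lengths, Song \emph{et al.}~\cite{SDYL} identified ranges in
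which equality is possible and ranges in which it is not.
Westerb\"ack \emph{et al.}~\cite{WFEH} extended these results by means
of matroids, and gave a lower bound on the best attainable distance,
later raised by P\"oll\"anen \emph{et al.}~\cite{PWFH}. For $\delta=2$,
sharper upper bounds are due to Prakash, Lalitha, and Kumar~\cite{PLK}
and to Wang and Zhang~\cite{WZ}, and Khabbazian~\cite{Kh} reduced the
question of equality to an extremal problem on multigraphs.

For general $\delta$, the bound \eqref{eq:classical} was improved by
Cai, Fan, Miao, Schwartz, and Tang~\cite[Theorem~1]{CFMST}. Their bound,
restated in Theorem~\ref{thm:main} below, involves three quantities: the
number $M$ of coordinates left uncovered after heavily overlapping
repair sets are discarded, a function $\Phi$ that estimates the overlap
of the remaining sets, and a threshold $\ceilenv{r/2}$. The only proof
known to us is the original one. It sorts families of repair sets
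according to three intersection conditions and reduces two of them to
the third. This takes six propositions and several lemmas, including two
results imported from~\cite{CMST}.

We prove the same theorem from two observations. First, repair sets can
be ordered so that the numbers
$\Delta_t=t(r+\delta-1)-|S_1\cup\dots\cup S_t|$ satisfy
\begin{equation}\label{eq:key}
  (t-2)(\Delta_t-\Delta_{t-1})\leq 2\Delta_{t-1}.
\end{equation}
This inequality yields the linear term of $\Phi$, the quadratic term of
$\Phi$, and the threshold $\ceilenv{r/2}$, for which \cite{CFMST} uses
three different arguments and three different subfamilies. Second, the
contributions of $M$ and of $\Phi$ never have to be realized by the same
set of coordinates. Whenever $\Phi$ contributes to the bound, it implies
the bound by itself.

Inequality \eqref{eq:key} is not new. It is a form of the recursion for
unions of sets that was applied in \cite{PLK} to single parity checks,
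and that was read in \cite{Kh} as repeated deletion of a vertex of least
degree. What we add is that it also forces each successive repair set to
bring $\delta-1$ new coordinates, which is the main difficulty when
$\delta>2$. The idea of discarding overlapping sets and counting the
coordinates they leave behind is that of \cite{CFMST}. The final passage
to the minimum distance is the usual greedy argument of
\cite{GHSY,PKLK}, phrased with shortening as in \cite{CM} and with
nullity as in \cite{WFEH}. We prove all of these steps, and assume only
the classical Singleton bound.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:sets} defines
$M$ and $\Phi$ and constructs the ordering. The bound is proved in
Section~\ref{sec:bound}. Section~\ref{sec:cases}, which is not part of
the proof, draws consequences that depend only on $n,k,r,\delta$, and
Section~\ref{sec:conclusion} concludes. Our statement allows more values
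of $M$ than the original one, and the appendix checks that it allows
every value arising in~\cite{CFMST}.

\section{Preliminaries}\label{sec:prelim}

Let $\cC$ be an $[n,k,d]_q$ linear code, and write
$[n]=\mathset{1,\dots,n}$. For $X\subseteq[n]$, let $\spn(X)$ be the
space generated by the columns indexed by $X$ in a fixed generator
matrix, and let $\rank(X)$ be its dimension. We say that $X$
\emph{spans} $Y$ if $\spn(Y)\subseteq\spn(X)$. The span and the rank of
a family of sets are those of its union. The \emph{nullity}
\[
  \eta(X)=|X|-\rank(X)
\]
grows by one when we add a new coordinate that $X$ spans, and is
unchanged when we add one that $X$ does not span.

\begin{definition}[\cite{PKLK}]\label{def:lrc}
  Let $1\leq r\leq k$ and $\delta\geq2$. A set $S\subseteq[n]$ is a
  \emph{repair set} if $|S|\leq r+\delta-1$ and deleting any $\delta-1$
  or fewer coordinates from $S$ leaves its span unchanged. The code has
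  \emph{$(r,\delta)_a$-locality} if its repair sets cover $[n]$.
\end{definition}

The condition on the span is the usual requirement that every nonzero
restriction of a codeword to $S$ have weight at least $\delta$.

\begin{lemma}\label{lem:basic}
  Let $S$ be a repair set and let $X\subseteq[n]$.
  \begin{enumerate}
  \item $\rank(S)\leq r$.
  \item If $|S\setminus X|\leq\delta-1$, then $X$ spans $S$.
  \item If $|S\setminus X|\geq\delta-1$, in particular if $X$ does not
    span $S$, then $\eta(X\cup S)\geq\eta(X)+\delta-1$.
  \end{enumerate}
\end{lemma}
\begin{IEEEproof}
  The first two items are immediate from Definition~\ref{def:lrc}. For
  the third, add the coordinates of $S\setminus X$ to $X$ one at a time.
  Each of the last $\delta-1$ is already spanned when it is added.
\end{IEEEproof}

From now on $\cC$ has $(r,\delta)_a$-locality, and we write
\[
  s=r+\delta-1,\qquad n=ws+m\quad(0\leq m<s),\qquad
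  k=ur+v\quad(0<v\leq r).
\]
Thus $u=\ceilenv{k/r}-1$, and the amount by which $\cC$ falls short of
\eqref{eq:classical} is
\[
  \eps=n-k+1-u(\delta-1)-d.
\]

\section{Properties of Families of Repair Sets}\label{sec:sets}

We first define the two quantities that appear in the bound, and then
order the repair sets.

\begin{definition}\label{def:reduced}
  A repair set $B$ \emph{absorbs} a repair set $A\neq B$ if
  $|A\setminus B|\leq\delta-1$. Let $\cT$ be a family of repair sets,
  and let $M$ be the number of \emph{uncovered} coordinates, namely
  those lying in no member of $\cT$. We call $\cT$ \emph{reduced} if:
  \begin{enumerate}
  \item[\textbf{R1}:] no member of $\cT$ absorbs another;
  \item[\textbf{R2}:] for each $0\leq j\leq M$, some subfamily of $\cT$
    with at most $j$ members spans at least $j$ uncovered coordinates.
  \end{enumerate}
\end{definition}

\begin{remark}\label{rem:exist}
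  Reduced families exist. Take an inclusion-minimal family of repair
  sets such that every coordinate is spanned by a single member. Then R2
  is clear, and R1 holds because an absorbed member could be dropped, by
  Lemma~\ref{lem:basic}-2). The number $M$ of \cite{CFMST} comes from a
  family built by a particular algorithm. That family is also reduced,
  by Lemma~\ref{lem:original} in the appendix.
\end{remark}

\begin{remark}\label{rem:size}
  A reduced family has rank $k$, by R2 with $j=M$. By
  Lemma~\ref{lem:basic}, any family of repair sets of rank $k$ has at
  least $u+1$ members, and its union has nullity at least $\delta-1$.
  Hence $n-M\geq k+\delta-1\geq s$.
\end{remark}

\begin{definition}[\cite{CFMST}]\label{def:phi}
  Let $a=\ell s+c$ with $\ell\geq1$ and $0\leq c<s$, and let $b\geq0$.
  Put $\Phi(a,b)=0$ if $c=0$, and otherwise
  \[
    \Phi(a,b)=\min\mathset{s-c,\ \max\mathset{\floorenv{\frac b2},
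    \ceilenv{\frac{b(b-1)(s-c)}{(\ell+1)\ell}}}}.
  \]
\end{definition}

For a sequence of sets $S_1,\dots,S_T$, each of size at most $s$, write
$X_t=S_1\cup\dots\cup S_t$ and $\Delta_t=ts-|X_t|$. Then $\Delta_0=0$
and
\begin{equation}\label{eq:step}
  \Delta_t-\Delta_{t-1}=s-|S_t\setminus X_{t-1}|\geq0.
\end{equation}

\begin{lemma}\label{lem:order}
  Any $T$ sets of size at most $s$, whose union has $a\geq s$ points,
  can be ordered so that \eqref{eq:key} holds for $1\leq t\leq T$. In
  such an order, $\Delta_b\geq\Phi(a,b)$ for $0\leq b\leq T$.
\end{lemma}
\begin{IEEEproof}
  Choose the order from the end. When $t$ sets remain, let $S_t$ be one
  with the largest number $p$ of points that lie in no other remaining
  set. At most $tp$ points of $X_t$ are covered only once by these $t$
  sets, so
  \[
    ts\geq\sum_{i=1}^t|S_i|\geq2|X_t|-tp,
    \qquad\text{that is,}\qquad t(s-p)\leq2\Delta_t.
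  \]
  Since $s-p=\Delta_t-\Delta_{t-1}$ by \eqref{eq:step}, this is
  \eqref{eq:key}.

  For the second claim we may assume $c\neq0$, $b\geq2$, and
  $\Delta_b<s-c$, as it is trivial otherwise. Then $T\geq\ell+1$ and
  $\Delta_{\ell+1}\geq(\ell+1)s-a=s-c$, so $b\leq\ell$. At the first
  index $t>b$ with $\Delta_t>\Delta_b$, inequality \eqref{eq:key} gives
  $b-1\leq t-2\leq2\Delta_b$. Hence $\Delta_b\geq\floorenv{b/2}$. Written
  as $(t-2)\Delta_t\leq t\Delta_{t-1}$, the same inequality says that
  $\Delta_t/(t(t-1))$ is nonincreasing for $t\geq2$. Hence
  \[
    \frac{\Delta_b}{b(b-1)}\geq\frac{\Delta_{\ell+1}}{(\ell+1)\ell}
    \geq\frac{s-c}{(\ell+1)\ell}.
  \]
  As $\Delta_b$ is an integer, the claim follows.
\end{IEEEproof}

\section{Proof of the Improved Bound}\label{sec:bound}

A set of small rank and large nullity forces a small minimum distance.
We record this standard fact, and apply it to two sets, one accounting
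for $M$ and the other for $\Phi$.

\begin{lemma}\label{lem:greedy}
  If $X\subseteq[n]$ and an integer $h\geq0$ satisfy $\rank(X)+hr<k$,
  then
  \[
    d\leq n-k+1-\eta(X)-h(\delta-1).
  \]
\end{lemma}
\begin{IEEEproof}
  For $h=0$, apply the Singleton bound to the codewords vanishing on
  $X$, which form a code of length $n-|X|$ and dimension
  $k-\rank(X)\geq1$. For $h>0$, some repair set $S$ is not spanned by
  $X$, since the repair sets cover $[n]$. By Lemma~\ref{lem:basic},
  adding $S$ to $X$ raises the rank by at most $r$ and the nullity by at
  least $\delta-1$. Now use induction on $h$.
\end{IEEEproof}

\begin{proposition}\label{prop:two}
  Let $\cT$ be a reduced family with $M$ uncovered coordinates.
  \begin{enumerate}
  \item $\eps\geq\min\mathset{M,u}$.
  \item If $2v\geq r$ and $\Phi(n-M,b)>r-v$ for some $0\leq b\leq u+1$,
    then $\eps\geq\delta-1$.
  \end{enumerate}
\end{proposition}
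\begin{IEEEproof}
  \textbf{Claim 1)}: Let $j=\min\mathset{M,u}$. By R2, some $t\leq u$
  members of $\cT$ span a set $Y$ of $j$ uncovered coordinates. Take $t$
  minimal, so that none of these members is spanned by the others. By
  Lemma~\ref{lem:basic}, their union $X$ has rank at most $tr$ and
  nullity at least $t(\delta-1)$. Adding $Y$ keeps the rank and raises
  the nullity by $j$. Lemma~\ref{lem:greedy}, applied to $X\cup Y$ with
  $h=u-t$, gives $\eps\geq j$.

  \textbf{Claim 2)}: Order $\cT$ as in Lemma~\ref{lem:order}. We have
  $b\geq2$ because $\Phi(n-M,b)>0$, and $b\leq|\cT|$ by
  Remark~\ref{rem:size}. So there is a least index $t\leq b$ with
  $\Delta_t>r-v$. We assert that
  \begin{equation}\label{eq:new}
    |S_i\setminus X_{i-1}|\geq\delta-1\qquad\text{for }1\leq i\leq t.
  \end{equation}
  For $i\leq2$ this holds because neither of $S_1,S_2$ absorbs the
  other. For $3\leq i\leq t$, it follows from \eqref{eq:step},
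  \eqref{eq:key}, and the minimality of $t$, which give
  \begin{equation}\label{eq:half}
    s-|S_i\setminus X_{i-1}|\leq\frac{2\Delta_{i-1}}{i-2}
    \leq\frac{2(r-v)}{i-2}\leq r.
  \end{equation}
  By \eqref{eq:new} and Lemma~\ref{lem:basic}-3), we have
  $\eta(X_t)\geq t(\delta-1)$, and therefore
  \[
    \rank(X_t)=|X_t|-\eta(X_t)\leq tr-\Delta_t<(t-1)r+v=k-(u+1-t)r.
  \]
  Lemma~\ref{lem:greedy}, applied to $X_t$ with $h=u+1-t$, gives
  $\eps\geq\delta-1$.
\end{IEEEproof}

It remains to evaluate the ceilings in the bound.

\begin{theorem}[{\cite[Theorem~1]{CFMST}}]\label{thm:main}
  Let $\cC$ be an $[n,k,d]_q$ linear code with $(r,\delta)_a$-locality.
  Let $M$ be the number of coordinates left uncovered by any reduced
  family. In particular, $M$ may be any value of the parameter
  $M(\cV_1^*,\cS)$ of \cite{CFMST}. Then
  \[
    d\leq n-k+1-\begin{cases}
      \min\mathset{P,Q}, & \text{if $u>M$,}\\
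      u+\parenv{\ceilenv{\frac kr}-1}(\delta-1), & \text{if $u\leq M$,}
    \end{cases}
  \]
  where
  \[
    P=\parenv{\ceilenv{\frac{k+\ceilenv{\frac r2}}{r}}-1}(\delta-1),
    \qquad
    Q=M+\parenv{\ceilenv{\frac{k+\Phi(n-M,u-M)}{r}}-1}(\delta-1).
  \]
\end{theorem}
\begin{IEEEproof}
  For $u\leq M$ this is Proposition~\ref{prop:two}-1). Let $u>M$. If
  $2v\leq r$ then $P=u(\delta-1)$, and if $\Phi(n-M,u-M)\leq r-v$ then
  $Q=M+u(\delta-1)$. In either case it suffices that $\eps\geq M$, which
  is again Proposition~\ref{prop:two}-1). In the remaining case
  $P=(u+1)(\delta-1)$, and Proposition~\ref{prop:two}-2) with $b=u-M$
  gives the required inequality $\eps\geq\delta-1$.
\end{IEEEproof}

\begin{remark}
  Proposition~\ref{prop:two} says somewhat more than
  Theorem~\ref{thm:main}. It allows $u+1$ in place of $u-M$ as the second
  argument of $\Phi$, and it includes the boundary case $2v=r$.
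\end{remark}

\section{Cases in Which the Distance Is Determined}\label{sec:cases}

We now eliminate $M$. The condition $2v\geq r$ entered only in
\eqref{eq:half}, and only for $i=3$, so we can also treat $2v<r$. Put
$u'=u$ if $2v\geq r$, and $u'=\floorenv{u/2}$ otherwise.

\begin{corollary}\label{cor:free}
  If $\Phi(n,u+1)>r-v$, then
  \[
    d\leq n-k+1-u(\delta-1)-\min\mathset{m,\delta-1,u'}.
  \]
\end{corollary}
\begin{IEEEproof}
  If $0\leq M<m$, then $n-M=ws+(m-M)$, and Definition~\ref{def:phi}
  gives
  \begin{equation}\label{eq:mono}
    \Phi(n-M,u+1)\geq\Phi(n,u+1)>r-v.
  \end{equation}

  \textbf{Case 1}: $2v\geq r$. Take any reduced family. Use
  Proposition~\ref{prop:two}-1) if $M\geq m$, and use
  Proposition~\ref{prop:two}-2) with \eqref{eq:mono} if $M<m$.

  \textbf{Case 2}: $2v<r$. Let $j=\min\mathset{m,u'}$, and start from an
  inclusion-minimal cover of $[n]$ by repair sets. As long as fewer than
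  $j$ coordinates are uncovered and some member is spanned by at most
  two other members, delete that member. Every deletion uncovers a new
  coordinate, so there are at most $j$ deletions. After $i$ deletions,
  all deleted sets are spanned by a list of at most $2i$ remaining
  members: on deleting $A$, add to the list the members that span $A$,
  and remove $A$ if it is there. In particular, the final family has
  rank $k$. Let it leave $M$ coordinates uncovered.

  If $M\geq j$, then at most $2j\leq u$ members span $j$ uncovered
  coordinates. This is all that the proof of
  Proposition~\ref{prop:two}-1) needs to conclude $\eps\geq j$. If $M<j$,
  then \eqref{eq:mono} holds and no member is spanned by two or fewer
  others. Follow the proof of Proposition~\ref{prop:two}-2) with $b=u+1$.
  Now \eqref{eq:new} holds for $i\leq3$ by Lemma~\ref{lem:basic}-2), and
  for $i\geq4$ by \eqref{eq:half}, which is then valid for every $v$.
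  Hence $\eps\geq\delta-1$.
\end{IEEEproof}

Let $d_{\max}$ be the largest minimum distance of an $[n,k]$ linear code
with $(r,\delta)_a$-locality, over all finite fields. We quote the
matching existence result in the range stated in
\cite[Theorem~2]{CFMST}.

\begin{theorem}[{\cite[Theorem~36-(ii)]{WFEH}}]\label{thm:lower}
  If $r<k\leq n-(u+1)(\delta-1)$, $v<r$, and $0<m<v+\delta-1$, then
  \[
    d_{\max}\geq n-k+1-u(\delta-1)-\min\mathset{m,\delta-1}.
  \]
\end{theorem}

\begin{corollary}\label{cor:exact}
  Equality holds in Theorem~\ref{thm:lower} if, in addition, $u>2(r-v)$
  and $u'\geq\min\mathset{m,\delta-1}$.
\end{corollary}
\begin{IEEEproof}
  Both $s-m$ and $\floorenv{(u+1)/2}$ exceed $r-v$, and $m\neq0$. Thus
  $\Phi(n,u+1)>r-v$, and Corollary~\ref{cor:free} applies.
\end{IEEEproof}

Corollary~\ref{cor:exact} contains \cite[Theorem~3]{CFMST}. That result
requires $2v>r$, together with $u\geq\max\mathset{2(s-m),s}$ when
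$m\geq\delta$ and $u\geq2r+\delta-1$ when $m<\delta$.

\section{Conclusion}\label{sec:conclusion}

The improved bound of \cite{CFMST} follows from one double count and two
applications of the greedy shortening argument. The same proof gives the
exact value of $d_{\max}$ in the range of Corollary~\ref{cor:exact},
which includes parameters with $2v\leq r$. It does not determine
$d_{\max}$ in general when $u$ is small. Already for $\delta=2$, that
question is tied to open problems in extremal graph theory~\cite{Kh}.

\appendix

We recall how $M$ is defined in \cite{CFMST}, and verify directly that
Theorem~\ref{thm:main} applies to it. Let $\cS$ be an inclusion-minimal
cover of $[n]$ by repair sets, called there an essential covering
family. Every member of $\cS$ has a \emph{private} coordinate, which
lies in no other member.

The pair $\cV_1^*\subseteq\cV_1\subseteq\cS$ in
\cite[Theorem~1]{CFMST} is built by Algorithm~1 of that paper and a
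subsequent pruning step. In our terms, one starts from
$\cV_1=\cV_1'=\emptyset$. A \emph{move} $(A,B)$, where $B\in\cS$ absorbs
$A\in\cS$, puts $A$ and $B$ into $\cV_1$ and puts $A$ into $\cV_1'$.
There are three stages.
\begin{enumerate}
\item Make moves with $A\notin\cV_1$ for as long as possible.
\item Make moves with $A\in\cV_1\setminus\cV_1'$ and $B\notin\cV_1$ for
  as long as possible.
\item Choose an inclusion-minimal $\cW\subseteq\cV_1\setminus\cV_1'$
  with the same span as $\cV_1\setminus\cV_1'$, and set
  $\cV_1^*=\cV_1\setminus\cW$.
\end{enumerate}
If no move is possible, then $\cV_1=\cV_1^*=\emptyset$, which agrees
with the convention of \cite{CFMST}. The parameter $M(\cV_1^*,\cS)$ is
the number of coordinates left uncovered by
\[
  \cT=\cS\setminus\cV_1^*=(\cS\setminus\cV_1)\cup\cW.
\]

\begin{lemma}\label{lem:original}
  Whatever choices are made, the family $\cT$ is reduced.
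\end{lemma}
\begin{IEEEproof}
  \textbf{R1}: Suppose $B\in\cT$ absorbs $A\in\cT$. Since Stage~1 ended,
  $A\in\cV_1$, and so $A\in\cW$. Since Stage~2 ended, $B\in\cV_1$, and so
  $B\in\cW$. But $B$ spans $A$, contrary to the minimality of $\cW$.

  \textbf{R2}: At all times $\cV_1\setminus\cV_1'$ spans every member of
  $\cV_1$. Indeed, a move of Stage~1 removes nothing from this family,
  and $B$, which spans $A$, either joins it or is already spanned by it.
  A move of Stage~2 replaces $A$ by $B$. Hence $\cW$ spans all uncovered
  coordinates, which proves R2 for $j\geq|\cW|$.

  Each $B\in\cW$ lies outside $\cV_1'$, so it entered $\cV_1$ through a
  move $(A_B,B)$. No set is the first entry of two moves, so the sets
  $A_B$ are distinct. A private coordinate of $A_B$ is spanned by $B$,
  and is uncovered because $A_B\in\cV_1'\subseteq\cV_1^*$. Thus any $j$
  members of $\cW$ span $j$ distinct uncovered coordinates, which proves
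  R2 for $j<|\cW|$.
\end{IEEEproof}

\end{document}
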